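\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\Rz}{\mathcal R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esup}{ess\,sup}

\begin{document}
\title[Minimal blow-up data in Morrey type spaces]{Minimal initial data for potential Navier-Stokes singularities in critical Morrey and Besov-Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming that Navier-Stokes singularities occur, we show that singular initial data of minimal norm exist, and are compact modulo symmetries, in every critical space which embeds into a Besov-Morrey space $\dot N^{-1+2/q}_{3q/2,q,\infty}$, $2<q<\infty$. This contains the previously known Besov range, the critical $L^2$-based Morrey space, and the Giga-Miyakawa space of vortex filaments. The main difficulty is that such data may have the same local energy in every dyadic frequency band. We overcome it by combining Fourier splitting with a background field that is transported by the solution.
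\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the Cauchy problem for the Navier-Stokes equations (NSE)
\begin{equation}\label{nse}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla\pi=0,\quad \dv u=0\quad\text{in }\R^3\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}
By a \emph{critical space} we mean a Banach space of divergence free tempered distributions whose norm is invariant under translations and the scaling $u_0(x)\to\lambda u_0(\lambda x)$, and whose closed unit ball is closed under sequential limits in distributions. In many such spaces small data give global smooth solutions \cite{Kato,GM,KY,KT}. To our knowledge it is still open whether large data can produce a singularity (for blow-up driven by a smooth force see \cite{OA,LeiRen}). If they can, one may ask whether some singular datum has the least possible norm.

Rusin and \v Sver\'ak \cite{RS} proved this in $\dot H^{1/2}$. The case of $L^3$ is due to Gallagher, Koch and Planchon \cite{GKP1} and to Jia and \v Sver\'ak \cite{JS}, who also showed that the minimal data are compact modulo symmetries. Besov spaces with finite indices were treated in \cite{GKP2}, and $L^{3,\infty}$ in \cite{BSS}. The most general result we know is that of Albritton and Barker \cite{AB}, which covers every critical space embedded in $\dot B^{-1+3/p}_{p,\infty}$ for some $3<p<\infty$. The proofs in \cite{JS,BSS,AB} split the data in the manner of Calder\'on \cite{Cal}. This works because the large part of the data at frequency $2^j$ has energy $O(2^{-j})$. For data concentrated along curves there is no such decay.

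For $2<q<\infty$ let $\B_q$ be the space of divergence free tempered distributions with
\[
\|u_0\|_{\B_q}^q:=\sup_{x_0\in\R^3}\ \sup_{R\ge\sqrt t>0}\ \frac{t^{q/2-1}}{R}\int_{B_R(x_0)}|e^{t\Delta}u_0|^q\,dx<\infty .
\]
This is the Besov-Morrey space $\dot N^{-1+2/q}_{3q/2,q,\infty}$ of \cite{KY}. We prove existence and compactness of minimal blow-up data in \emph{every critical space which embeds into some $\B_q$} (Theorem \ref{main}). Besides the spaces of \cite{AB}, this includes:
\begin{itemize}
\item[(a)] the Morrey space defined by $\int_{B_R(x_0)}|u_0|^2\le CR$, and hence every critical space embedded in $L^2_{\rm loc}$;
\item[(b)] the space of Giga and Miyakawa \cite{GM}, in which the vorticity is a measure with $|\omega_0|(B_R(x_0))\le CR$;
\item[(c)] the Besov-Morrey spaces $\dot N^{-1+3/p}_{p,m,r}$ with $3<p<\infty$, $2p/3\le m<p$, $1\le r\le\infty$.
\end{itemize}
These spaces contain fields that do not decay at infinity, so they embed into no Besov space with finite integrability. As in \cite{BSS,AB}, the problem is posed for a class of weak solutions. In case (c) with $r<\infty$, as in $L^3$, it is equivalent to the problem for mild solutions (Corollary \ref{cor}). The proof rests on the following estimate.

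\begin{theorem}\label{apriori}
Let $q\ge4$ be an even integer and $u_0\in\B_q$. The set $\N(u_0)$ of global weak solutions (Definition \ref{def}) is nonempty. Every $u\in\N(u_0)$ can be written as $u_1+u_2$, where
\[
\int_{B_R(x_0)}\big(|u_1|^2+t^{q/2-1}|u_2|^q\big)(x,t)\,dx\le C\,(1+\|u_0\|_{\B_q})^{C}R
\]
for a.e.\ $t>0$, all $x_0$ and all $R\ge\sqrt t$. Here $C$ depends only on $q$.
\end{theorem}

Global existence in case (a) is known \cite{LR2,BT}. For large vortex filaments there are local results \cite{BGH} and global results under symmetry \cite{FS,GH}; see also \cite{CH} for other data of infinite energy. What we need is a bound for \emph{all} solutions in a class that is stable under weak limits of the data.

The idea is as follows. We write $u=U+w$ with $\sqrt t\,|U|$ small. In each dyadic time interval the data feed a bounded amount of energy per unit length into $w$, and there are infinitely many such intervals. Suppose that the energy per unit length is $A^2$, with $A$ large. The nonlinearity cannot move it to lengths beyond $A^{9/10}\sqrt t$ by time $t$, so viscosity removes an amount of order $A^{1/5}$ in each interval, which beats the input. This is Schonbek's Fourier splitting \cite{Sch}, used inside Lemari\'e-Rieusset's local energy estimate \cite{LR1}. The gain is a tiny fraction of $A^2$, and the usual term $\int (w\cdot\nabla U)\cdot w$ would destroy it. We therefore let $U$ be carried by the flow of the mollified solution. The bad term then becomes a commutator of DiPerna-Lions type \cite{DL}, which the dissipation absorbs. The field $U$ is built from finitely many iterates that gain summability, as the Picard iterates do in \cite{AB}.

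We do not reach $BMO^{-1}$, nor the range $m<2p/3$ in (c), and we leave the existence of minimal data in those spaces open. In $BMO^{-1}$ no estimate of the above kind can hold: Palasek \cite{Pal} constructed smooth periodic data, bounded in $BMO^{-1}$, whose solutions have arbitrarily large local energy at time $1$.

\medskip\noindent
\textbf{Notation:} We write $\|f\|_p$ for the $L^p(\R^3)$ norm, and
\[
\|f\|_{p,R}=\sup_{x_0}\|f\|_{L^p(B_R(x_0))},\qquad [f]_{p,r}=\sup_{R>r}R^{-1/p}\|f\|_{p,R}\quad(r\ge0).
\]
We use $(a\otimes b)_{ij}=a_ib_j$, $(\nabla a)_{ij}=\partial_ja_i$ and $(\dv F)_i=\partial_jF_{ij}$. The Leray projection is $P$, the heat kernel is $G_t$, and $\Gamma_t$ is the kernel of $e^{t\Delta}P\dv$. Thus $|\nabla^l\Gamma_t(x)|\le C_l(\sqrt t+|x|)^{-4-l}$. We set
\[
\I F(t)=\int_0^t\Gamma_{t-s}*F(s)\,ds .
\]
From now on $q=2N\ge4$ is a fixed even integer; this is no restriction, because $\B_q$ increases with $q$. Constants $C$ depend only on $q$ unless stated otherwise. Bounds at a fixed time are meant for almost every time.

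\section{Weak solutions}
We first collect some facts about the function spaces. The norms $\|\cdot\|_{p,R}$ and $[\,\cdot\,]_{p,r}$ obey H\"older's inequality, and convolution with $k$ increases them by at most the factor $\|k\|_1$. Also
\begin{equation}\label{scale}
[f]_{p,r}\le[f]_{p,r'}\le(r/r')^{1/p}[f]_{p,r}\qquad(0<r'\le r).
\end{equation}
Summing over cubes of side $\ell$ gives
\begin{equation}\label{smooth}
\|k*f\|_\infty\le C\ell^{-3/p}\|f\|_{p,\ell}\qquad\text{if }|k(x)|\le\ell(\ell+|x|)^{-4}.
\end{equation}
For $\beta\ge1$ and $1\le p\le\infty$ define the scale invariant norms
\[
\|f\|_{K_p^\beta}=\esup_{t>0}\,t^{\frac12-\frac1p}[f(t)]_{p,\beta\sqrt t},\qquad K_p=K_p^1 .
\]
Thus $\|f\|_{K_\infty}=\esup\sqrt t\,\|f(t)\|_\infty$, $\|f\|_{K_p}\le\beta^{1/p}\|f\|_{K^\beta_p}$, and $\|u_0\|_{\B_q}=\|e^{t\Delta}u_0\|_{K_q}$. H\"older's inequality and $\|\Gamma_t\|_1=Ct^{-1/2}$ give
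\begin{gather}
\|\sqrt t\,fg\|_{K^\beta_{\tilde p}}\le\|f\|_{K^\beta_p}\|g\|_{K^\beta_m}\qquad(1/\tilde p=1/p+1/m\le1),\label{holder}\\
\|\I F\|_{K_p}\le C(p)\|\sqrt t\,F\|_{K_p}\qquad(1\le p<\infty).\label{duh}
\end{gather}
With $h=\sqrt t\,|f|$, the quantity $\|f\|_{K_p}^p$ is the supremum of $(Rt)^{-1}\int_{B_R(x_0)}h^p$. Splitting according to the size of $h$ shows that $K_a\cap K_b\subset K_p\subset K_a+K_b$ for $a\le p\le b$, that $(K_2+K_q)\cap K_\infty\subset K_q$, and that
\begin{equation}\label{lattice}
(K_1+K_p)\cap(K_2+K_q)\subset K_2+K_p\qquad(2\le p\le q).
\end{equation}
All these inclusions are continuous. For example, if $h\le h_1+h_p$ and $h\le h_2+h_q$, then $h^p\le C(h_1+h_p^p)$ where $h\le1$, and $h^2\le C(h_2^2+h_q^q)$ where $h>1$. This proves \eqref{lattice}.

If $e^{t\Delta}u_0\in K_m$ for some $m\le q$, then $e^{t\Delta}u_0\in K_\infty$ by \eqref{smooth}, and so $u_0\in\B_q$. In particular $\B_q\hookrightarrow\dot B^{-1}_{\infty,\infty}$, so bounded sequences in $\B_q$ have subsequences converging in tempered distributions. In example (a) we may take $m=2$. In (c), and for the Besov spaces (the case $m=p$), we have
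\[
\|e^{t\Delta}u_0\|_{m,R}\le CR^{\frac3m-\frac3p}t^{-\frac12+\frac3{2p}}\le CR^{\frac1m}t^{-\frac12+\frac1m}\qquad(R\ge\sqrt t),
\]
so $e^{t\Delta}u_0\in K_m$. In (b), interpolation between $p=1$ and $p=\infty$ gives $[e^{\sigma\Delta}\omega_0]_{q,0}\le C\sigma^{-1+1/q}$, so $e^{t\Delta}u_0=\int_t^\infty\curl e^{\sigma\Delta}\omega_0\,d\sigma\in K_q$.

For a uniformly locally integrable matrix field $T$ we have $P\dv T=\dv T+\nabla\Rz T$, where $\Rz T=-\Delta^{-1}\dv\dv T$ is defined up to a constant (see \cite{LR1,JS}). In $B_{2R}(x_0)$ the constant can be chosen so that
\begin{equation}\label{press}
\big|\Rz T-\Rz(1_{B_{4R}(x_0)}T)\big|\le CR^{-3}\|T\|_{1,R}.
\end{equation}

\begin{definition}\label{def}
For $u_0\in\B_q$, the set $\N(u_0)$ consists of the vector fields $u$ such that:

\smallskip\noindent
i) $u\in K_2+K_q$ and $\nabla u\in L^2_{\rm loc}(\R^3\times(0,\infty))$;

\smallskip\noindent
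ii) $u=e^{t\Delta}u_0-\I(u\otimes u)$;

\smallskip\noindent
iii) $u$ is suitable: with $\pi=\Rz(u\otimes u)$, in distributions on $\R^3\times(0,\infty)$,
\[
(\partial_t-\Delta)\tfrac{|u|^2}{2}+|\nabla u|^2+\dv\big((\tfrac{|u|^2}2+\pi)u\big)\le0 .
\]
A point of $\R^3\times(0,\infty)$ is \emph{regular} if $u$ is bounded near it, and \emph{singular} otherwise.
\end{definition}

\noindent\textbf{Remarks:} The integral in ii) converges by \eqref{holder} and \eqref{duh}. By i) and \eqref{press}, $u\in L^{10/3}_{\rm loc}$ and $\pi\in L^{5/3}_{\rm loc}$, and $(u,\pi)$ solves NSE. The class is invariant under translations and scalings. No energy inequality is imposed at $t=0$.

\medskip
Fix a smooth $\zeta$ with $1_{B_1}\le\zeta\le1_{B_2}$. Given $x_0$ and $R$, we always write $\chi(x)=\zeta((x-x_0)/R)^2$. Then $|\nabla\chi|\le C\chi^{1/2}/R$.

\begin{lemma}[Local energy estimate]\label{energy}
Let $u\in\N(u_0)$ and let $I\Subset(0,\infty)$ be an interval. Let $U$ be a bounded divergence free solution of $\partial_tU-\Delta U+P\dv F=g$ in $\R^3\times I$, with $F$ and $g$ bounded. Put
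\[
w=u-U,\quad S=U\otimes u-F,\quad W=\chi w,\quad n(t)=\|w(t)\|_{2,R}.
\]
Then, in distributions on $I$,
\begin{align*}
\frac d{dt}\|W\|_2^2+\|\nabla W\|_2^2\le{}& C\Big(\frac{n^2}{R^2}+\frac{n^6}{R^4}+\frac nR\big(n\|U\|_\infty+\|S\|_{2,R}\big)+\|\chi S\|_2^2\Big)\\
&-2\int\chi g\cdot W\,dx .
\end{align*}
\end{lemma}

\noindent\textbf{Proof:} We have $\partial_tw-\Delta w+\dv(w\otimes u+S)+\nabla\pi_w=-g$ with $\pi_w=\Rz(w\otimes u+S)$. By interior parabolic regularity, $\Rz F$ and $\nabla U$ lie in $L^m_{\rm loc}$ for every $m<\infty$. The local balance laws for $u\cdot U$ and $|U|^2$ are therefore justified by mollifying in $x$. Combining them with iii) gives
\[
(\partial_t-\Delta)\tfrac{|w|^2}2+|\nabla w|^2+\dv\big(\tfrac{|w|^2}2u+\pi_ww\big)\le-w\cdot(\dv S+g).
\]
Testing with $\chi^2$, we obtain
\begin{align*}
\frac12\frac d{dt}\|W\|_2^2+\|\nabla W\|_2^2\le{}&\int|\nabla\chi|^2|w|^2+\int(w\cdot W)\,u\cdot\nabla\chi+2\int\pi_wW\cdot\nabla\chi\\
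&+\int S:\nabla(\chi W)-\int\chi g\cdot W .
\end{align*}
Constants may be subtracted from $\pi_w$, since $\int W\cdot\nabla\chi=0$. The first term on the right is at most $Cn^2/R^2$. The fourth is at most $\|\chi S\|_2\|\nabla W\|_2+CnR^{-1}\|S\|_{2,R}$.

In the second and third terms write $u=w+U$, and let $\pi_1=\Rz(1_{B_{4R}(x_0)}w\otimes w)$. By H\"older's inequality,
\[
\big\||\nabla\chi||w|^2\big\|_{6/5}\le CR^{-1}\big\||W|^{1/2}|w|^{3/2}\big\|_{6/5}\le CR^{-1}\|W\|_6^{1/2}n^{3/2}.
\]
The commutator of $\Rz$ with $\nabla\chi$ has kernel bounded by $CR^{-2}|x-y|^{-2}$. Hence
\[
\|\pi_1\nabla\chi\|_{6/5}\le CR^{-1}\|W\|_6^{1/2}n^{3/2}+CR^{-3/2}n^2 .
\]
By Sobolev's inequality, the cubic term and the term with $\pi_1$ are bounded by
\[
CR^{-1}n^{3/2}\|\nabla W\|_2^{3/2}+CR^{-3/2}n^2\|\nabla W\|_2 .
\]
By \eqref{press} and the $L^2$ boundedness of $\Rz$, what remains of the second and third terms is at most $CnR^{-1}(n\|U\|_\infty+\|S\|_{2,R})+CR^{-5/2}n^3$. The lemma follows from Young's inequality and $R^{-5/2}n^3+R^{-3}n^4\le2(n^2/R^2+n^6/R^4)$. \qed

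\medskip
We record the inequalities used for Fourier splitting. The function $\chi-\chi(\cdot-y)$ is bounded by $C|y|/R$ and supported in two balls of radius $2R$. Hence, for $W=\chi w$ and $n=\|w\|_{2,R}$,
\begin{gather}
\|\chi\,(w-w(\cdot-y))\|_2\le C\min\{|y|(\|\nabla W\|_2+n/R),\,n\},\label{incr}\\
\|\chi e^{\ell^2\Delta}f-e^{\ell^2\Delta}(\chi f)\|_2\le C\ell R^{-1}\|f\|_{2,R}.\label{comm}
\end{gather}
By Plancherel's theorem and \eqref{comm},
\begin{equation}\label{fs}
\begin{aligned}
\|W\|_2&\le\ell\|\nabla W\|_2+\|e^{\ell^2\Delta}W\|_2,\\
\|e^{\ell^2\Delta}W\|_2&\le C\|e^{\ell^2\Delta}w\|_{2,R}+C\ell n/R .
\end{aligned}
\end{equation}
For $\sigma\ge\ell^2$ we have $\|\Gamma_\sigma*(w\otimes w)\|_{1,R}\le C\ell^{-1}\|w\|_{2,R}^2$, and \eqref{smooth} gives $\|\Gamma_\sigma*(w\otimes w)\|_\infty\le C\ell^{-4}\|w\|_{2,\ell}^2$. Interpolating, we find
\begin{equation}\label{low}
\|e^{\ell^2\Delta}\I(w\otimes w)(t)\|_{2,R}\le Ct\ell^{-5/2}\esup_{s<t}\|w(s)\|_{2,R}\|w(s)\|_{2,\ell}.
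\end{equation}

We use two standard results on suitable weak solutions \cite{CKN,Lin,RS}. The first is compactness: a sequence that is locally bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, with pressures locally bounded in $L^{3/2}$, has a subsequence converging in $L^3_{\rm loc}$ to a suitable weak solution. The second is $\epsilon$-regularity: if $r^{-2}\int_{Q_r}(|u|^3+|\pi|^{3/2})$ is below an absolute constant on a parabolic cylinder $Q_r$, then $|\nabla^lu|\le C_lr^{-1-l}$ on $Q_{r/2}$. The next lemma adapts an argument of \cite{RS}.

\begin{lemma}[Compactness and stability of singularities]\label{compact}
Let $u^k\in\N(u_0^k)$ be bounded in $K_2+K_q$. Suppose that $u_0^k$ is bounded in $\B_q$ and converges to $u_0$ in distributions. Then a subsequence of $u^k$ converges in $L^3_{\rm loc}(\R^3\times(0,\infty))$ to some $u\in\N(u_0)$. Near each regular point of $u$, the convergence is uniform together with all spatial derivatives.
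\end{lemma}

\noindent\textbf{Proof:} Lemma \ref{energy} with $U=F=g=0$ bounds $\nabla u^k$ in $L^2_{\rm loc}$, and \eqref{press} then bounds the pressures in $L^{3/2}_{\rm loc}$. So a subsequence converges in $L^3_{\rm loc}$ to a suitable weak solution $u$. It lies in $K_2+K_q$ by weak lower semicontinuity.

We can pass to the limit in ii). Indeed, $\sqrt t\,u^k\otimes u^k$ is bounded in $K_1+K_{q/2}$, so for fixed $t$ the times $s<\tau$ contribute $O(\tau^{2/q})$ in $L^1_{\rm loc}$, uniformly in $k$. For $s\ge\tau$, the products $u^k\otimes u^k$ converge in $L^1_{\rm loc}$ and are bounded in $\|\cdot\|_{1,1}$, while $\Gamma$ is integrable. Hence $u\in\N(u_0)$.

Let $u$ be bounded near $z_0$. By \eqref{press}, near $z_0$ the pressure $\pi^k$ is the sum of a uniformly bounded function and a function which converges in $L^{3/2}$ to an element of $L^3$. Take cylinders $Q_r$ with $z_0$ in the interior of $Q_{r/2}$. Then $\limsup_kr^{-2}\int_{Q_r}(|u^k|^3+|\pi^k|^{3/2})$ tends to $0$ with $r$. So all spatial derivatives of $u^k$ are bounded near $z_0$, uniformly for large $k$. The equation gives equicontinuity in time, and the claim follows. \qed

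\begin{lemma}[Gain of summability]\label{gain}
Let $w\in K_2+K_q$ satisfy $w=w_0-\I(\sum_i\mathcal L_iw)$ with $w_0\in K_2$ and at most $C$ linear operators $\mathcal L_i$. Suppose that for each $i$ there is $m_i\in[2,q]$ such that
\[
\|\sqrt t\,\mathcal L_if\|_{K_{\tilde p}}\le\gamma\|f\|_{K_p}\qquad(2\le p\le q,\quad 1/\tilde p=1/p+1/m_i).
\]
Then $\|w\|_{K_2}\le C(1+\gamma)^N(\|w\|_{K_2+K_q}+\|w_0\|_{K_2})$.
\end{lemma}

\noindent\textbf{Proof:} Suppose that $w\in K_2+K_{q/j}$ with $1\le j<N$. Then $\sqrt t\,\mathcal L_iw$ is a sum of elements of spaces $K_p$ with $1\le p\le q/(j+1)$. By \eqref{duh}, $w\in K_1+K_{q/(j+1)}$, and by \eqref{lattice}, $w\in K_2+K_{q/(j+1)}$. After $N-1$ steps we reach $K_2$, with the stated bound. \qed

\begin{lemma}[Zero data]\label{zero}
$\N(0)=\{0\}$.
\end{lemma}

\noindent\textbf{Proof:} Let $u\in\N(0)$. By \eqref{holder} and Lemma \ref{gain}, $A=\|u\|_{K_2}$ is finite. Let $W=\chi u$. Lemma \ref{energy} gives
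\[
\frac d{dt}\|W\|_2^2+\|\nabla W\|_2^2\le C(A)/R\qquad(0<t<R^2).
\]
Since $\|W\|_2$ is bounded, $\|\nabla W\|_2^2$ is integrable up to $t=0$. So $t\|\nabla W\|_2^2$ has essential lower limit $0$ as $t\to0$. By \eqref{fs} and \eqref{low} with $\ell=\lambda\sqrt t$, $\lambda\ge1$,
\[
\|W\|_2\le\lambda\sqrt t\,\|\nabla W\|_2+C(A)\sqrt R\,(\lambda^{-2}+\lambda\sqrt t/R).
\]
As $\lambda$ is arbitrary, $\|W\|_2$ also has essential lower limit $0$. Therefore $\|W(t)\|_2^2\le C(A)t/R$. Letting $R\to\infty$ gives $u=0$. \qed

\section{Splitting of solutions and the a priori estimate}
In this section we prove Theorem \ref{apriori}. Fix $u\in\N(u_0)$ and put
\[
M=\|u_0\|_{\B_q},\qquad\alpha=\|u\|_{K_2+K_q}<\infty .
\]
We want $\alpha\le C(1+M)^C$. So we may assume that $\alpha\ge M$, and that $\alpha$ exceeds any given constant depending on $q$. Set
\[
\Lambda=\log\alpha,\qquad\epsilon=\Lambda^{-4},\qquad L=e^{\Lambda^2},\qquad\mu=(1+M)\Lambda .
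\]
Then $\mu$ is large, $\mu\le\alpha^2$, and $L$ exceeds any fixed power of $\alpha$. We shall show that $\alpha\le\mu^C$.

Let $b(t)=e^{t\Delta}u(t)$ and $\beta=1+\|b\|_{K_\infty}$. By \eqref{smooth}, $\beta\le C\alpha$ and $|\nabla b|\le C\alpha/t$. For $0<s\le t$, let $\Phi_{s,t}(y)$ be the position at time $s$ of the trajectory of $b$ which passes through $y$ at time $t$. These maps preserve measure, and
\[
|\Phi_{s,t}(y)-y|\le2\beta\sqrt t .
\]
Since $|b|\le\beta/\sqrt t$, they converge uniformly as $s\to0$ to a map $\Phi_{0,t}$ with the same two properties. For $s<0$ we set $\Phi_{s,t}=\Phi_{0,t}$. We write $s_+=\max(s,0)$ and
\[
\kappa(z)=(1+|z|)^{-4}\log(2+|z|).
\]

\begin{lemma}[Transported Duhamel integral]\label{transport}
Let $m=q/j$ with $1\le j<N$. Let $F(y,s)$, $s\in\R$, be a matrix field with
\begin{equation}\label{hyp}
\|F(s)\|_\infty\le\epsilon/|s|,\qquad[F(s)]_{m,\beta\sqrt{s_+}}\le\mu^C|s|^{-1+1/m}.
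\end{equation}
Then there are a divergence free field $v$ and linear operators $\E=\E(t)$ such that $v\otimes u-\E u$ is bounded on $\{t\ge t_0\}$ for each $t_0>0$, and
\begin{gather}
v(t)=\int_{-\infty}^t\Gamma_{t-s}*F(s)\,ds-\I(v\otimes u-\E u)(t),\label{veq}\\
\|v\|_{K_m^\beta}\le\mu^C,\qquad\|\sqrt t\,\E f\|_{K^\beta_{\tilde p}}\le\mu^C\|f\|_{K_p^\beta}\quad(p\ge2,\ \tfrac1{\tilde p}=\tfrac1p+\tfrac1m),\label{vp}\\
\|v\|_{K_\infty}\le C\epsilon\Lambda,\qquad|\E f(x)|\le\frac{C\epsilon\Lambda}{\sqrt t}\int\kappa(z)\,|f(x)-f(x-\sqrt t\,z)|\,dz .\label{vinf}
\end{gather}
The constants depend on $q$ and on the exponent in \eqref{hyp}.
\end{lemma}

\noindent\textbf{Proof:} Let $F_{s,t}(y)=F(\Phi_{s,t}(y),s)$, and define
\begin{align*}
v(x,t)&=\int_{-\infty}^t\!\int\Gamma_{t-s}(x-y)F_{s,t}(y)\,dy\,ds,\\
\E f(x)&=\int_{-\infty}^t\!\int\big(\Gamma_{t-s}(x-y)F_{s,t}(y)\big)\otimes\big(f(x)-e^{t\Delta}f(y)\big)\,dy\,ds .
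\end{align*}
For $R\ge\beta\sqrt t$ the map $\Phi_{s,t}$ sends $B_R(x_0)$ into $B_{3R}(x_0)$. Hence
\begin{equation}\label{Fst}
[F_{s,t}]_{m,\beta\sqrt t}\le3\mu^C|s|^{-1+1/m}.
\end{equation}
Since $2<m<\infty$, we have $\int_{-\infty}^t(t-s)^{-1/2}|s|^{-1+1/m}ds=Ct^{-1/2+1/m}$. Now \eqref{vp} follows from H\"older's inequality. These bounds also show that the integrals converge absolutely.

For \eqref{vinf} we may take $t=1$, by scaling. Put
\[
J(x,y)=\int_{-\infty}^1|\Gamma_{1-s}(x-y)|\,|F_{s,1}(y)|\,ds .
\]
It suffices to show that
\begin{equation}\label{J}
\int J(x,y)\,G_1(y-y')\,dy\le C\epsilon\Lambda\,\kappa(x-y').
\end{equation}
Indeed, integrating \eqref{J} in $y'$ bounds $\int J(x,y)\,dy$, and so $|v|$. Integrating it against $|f(x)-f(y')|$ bounds $|\E f(x)|$.

Let $0<\delta<1/4$. For $|s|\ge\delta$ we use $|F_{s,1}|\le\epsilon/|s|$ and
\[
(|\Gamma_\sigma|*G_1)(z)\le C\min(\sigma,1)^{-1/2}(1+\sqrt\sigma+|z|)^{-4}.
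\]
These times contribute at most $C\epsilon\log(1/\delta)\,\kappa(x-y')$ to \eqref{J}. For $|s|<\delta$ we have
\[
|\Gamma_{1-s}(x-y)|\le C(1+|x-y'|)^{-4}(1+|y-y'|)^4 .
\]
By \eqref{Fst}, the function $\Theta=\int_{-\delta}^\delta|F_{s,1}|\,ds$ satisfies $\|\Theta\|_{1,1}\le C\mu^C(\beta\delta)^{1/m}$. So these times contribute at most $C\mu^C(\beta\delta)^{1/m}\kappa(x-y')$. Taking for $\delta$ a sufficiently negative fixed power of $\alpha$ proves \eqref{J}.

It remains to prove \eqref{veq}. Let $T_{s,\tau}$ be the matrix whose $k$-th column is $\Gamma_{\tau-s}*(b_k(\tau)F_{s,\tau})$. By the definitions,
\[
(v\otimes u-\E u)(\tau)=\int_{-\infty}^\tau T_{s,\tau}\,ds ,
\]
and this is bounded by $C\beta/\tau$, in view of \eqref{J}. For fixed $s$ we have $\partial_\tau F_{s,\tau}+\partial_k(b_kF_{s,\tau})=0$ when $\tau>s_+$. Also $F_{s,\tau}\to F(s)$ weakly-$*$ as $\tau\downarrow s_+$, because $\Phi_{s,\tau}$ preserves measure and tends uniformly to the identity. Since $\dv T_{s,\tau}$ is divergence free,
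\begin{align*}
\Gamma_{t-s}*F_{s,t}-\Gamma_{t-s}*F(s)&=-\int_{s_+}^t\partial_k\Gamma_{t-s}*(b_kF_{s,\tau})\,d\tau\\
&=-\int_{s_+}^t\Gamma_{t-\tau}*T_{s,\tau}\,d\tau .
\end{align*}
We integrate over $s<t$. Fubini's theorem applies by \eqref{Fst} and $|b|\le\beta/\sqrt\tau$, and gives \eqref{veq}. \qed

\begin{lemma}[Splitting]\label{split}
There are a number $D=\mu^C\ge\mu$ and a decomposition $u=U+w$ such that $U$ satisfies the hypotheses of Lemma \ref{energy} on every $I\Subset(0,\infty)$. With $S$ and $g$ as in that lemma:

\smallskip\noindent
i) $\|U\|_{K_\infty}\le1$ and $\|U\|_{K_q^\beta}\le D$;

\smallskip\noindent
ii) $w=w_0-\I(w\otimes u+S)$, where $\|w_0\|_{K_2}\le D$;

\smallskip\noindent
iii) $S=\E w+V\otimes w+H$, where $\E$ satisfies \eqref{vinf}, $\|V\|_{K_\infty}\le DL^{-1/2}$ and $\|\sqrt t\,H\|_{K_2^\beta}\le D$;

\smallskip\noindent
iv) if $\ell^2\le Lt/2$, then $g(t)=e^{\ell^2\Delta}g_\ell(t)$ with $[g_\ell(t)]_{2,0}\le D/t$;

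\smallskip\noindent
v) $\|w\|_{K_2}\le\alpha^C$.
\end{lemma}

\noindent\textbf{Proof:} Let $Z(\sigma)=-2\nabla e^{\sigma\Delta}u_0$. Then
\begin{equation}\label{Z}
\begin{gathered}
e^{t\Delta}u_0=\int_0^\infty\Gamma_{t+\sigma}*Z(\sigma)\,d\sigma,\\
\|Z(\sigma)\|_\infty\le CM/\sigma,\qquad[Z(\sigma)]_{q,0}\le CM\sigma^{-1+1/q}.
\end{gathered}
\end{equation}
For radii below $\sqrt\sigma$ the last bound follows from the $L^\infty$ bound. We split $Z$ into a large and a small part:
\[
Y(\sigma)=Z(\sigma)1_{\{|Z(\sigma)|>\epsilon/\sigma\}},\qquad F_1(-\sigma)=Z(\sigma)-Y(\sigma)\qquad(\sigma>0).
\]
We set $F_1(s)=0$ for $s>0$.

\emph{The large part.} Since $|Y|^2\le(\epsilon/\sigma)^{2-q}|Z|^q$, we have $[Y(\sigma)]_{2,0}\le\mu^C\sigma^{-1/2}$. By interpolation, $[Y(\sigma)]_{p,0}\le\mu^C\sigma^{-1+1/p}$ for $p\ge2$. So the caloric field $\tilde V(\tau)=\int_0^\infty\Gamma_{\tau+\sigma}*Y(\sigma)\,d\sigma$ satisfies
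\[
[\tilde V(\tau)]_{p,0}\le\mu^C\tau^{-\frac12+\frac1p},\qquad[\Delta\tilde V(\tau)]_{2,0}\le\mu^C/\tau .
\]
The first bound holds for $p=q/j$, $1\le j<N$, and then for $p=\infty$ by \eqref{smooth}. Put
\begin{gather*}
V(t)=\tilde V(Lt),\qquad w_0(t)=\tilde V(t)-\tilde V(Lt),\\
g=(\partial_t-\Delta)V=(L-1)(\Delta\tilde V)(Lt).
\end{gather*}
Then $\|V\|_{K_\infty}\le\mu^CL^{-1/2}$ and $\|V\|_{K_{q/j}}\le\mu^C$ for $1\le j<N$. Integrating $\partial_\tau\tilde V=\Delta\tilde V$ gives $\|w_0\|_{K_2}\le\mu^C\log L\le\mu^C$. Property iv) holds with $g_\ell=(L-1)(\Delta\tilde V)(Lt-\ell^2)$.

\emph{The small part.} The field $F_1$ satisfies \eqref{hyp} with $m=q$. Let $v_j,\E_j$ be the objects that Lemma \ref{transport} associates with $F_j$. For $2\le j<N$ define recursively
\[
F_j=-\sum_{i<j}\E_iv_{j-i}\quad(s>0),\qquad F_j=0\quad(s<0).
\]
By \eqref{vinf}, $\|F_j(s)\|_\infty\le C\epsilon^2\Lambda^2/s\le\epsilon/s$. By \eqref{vp}, the second bound in \eqref{hyp} holds with $m=q/j$. So the recursion is well defined. Put
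\[
v=\sum_{j<N}v_j,\qquad\E=\sum_{j<N}\E_j,\qquad U=v+V,\qquad F=v\otimes u-\E u-\sum_{2\le j<N}F_j .
\]
Summing \eqref{veq} gives $v=e^{t\Delta}u_0-\tilde V-\I F$. Therefore $\partial_tU-\Delta U+P\dv F=g$, and $U,F,g$ are bounded away from $t=0$. Subtracting from the equation for $u$ gives ii). Property i) follows from \eqref{vp}, \eqref{vinf} and the bounds for $V$.

Next, $S=V\otimes u+\E u+\sum_{j\ge2}F_j$. Substituting $u=w+V+v$, we get the formula in iii) with
\[
H=V\otimes U+\E V+\sum_{i,j<N,\ i+j\ge N}\E_iv_j .
\]
If $i+j\ge N$, then $v_j\in K^\beta_{q/j}\cap K_\infty\subset K^\beta_{q/(N-i)}$. So every term of $H$ pairs a factor with exponent $q/i$ and a factor with exponent $q/(N-i)$, for some $1\le i<N$. Now \eqref{holder} and \eqref{vp} give $\|\sqrt t\,H\|_{K_2^\beta}\le\mu^C$.

Finally,
\[
w=(w_0-\I H)-\I(w\otimes u+V\otimes w+\E w).
\]
We apply Lemma \ref{gain}, with $m_i=2$ and $m_i=q$ for the two parts of $u$, $m_i=q$ for $V$, and $m_i=q/j$ for $\E_j$. Since $\beta\le C\alpha$ and $\mu\le\alpha^2$, all the norms involved are at most $\alpha^C$. This proves v). \qed

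\medskip
Fix $C_1=C_1(q)$ such that $D^{20}$ and $\|w\|_{K_2}$ are at most $\alpha^{C_1}$. Call a number $A$ \emph{admissible} if
\[
\|w(t)\|_{2,R}\le A\sqrt R\qquad\text{whenever }R\ge A^{9/4}\sqrt t .
\]
The next lemma is the key step.

\begin{lemma}\label{halve}
If $A\in[D^{20},\alpha^{C_1}]$ is admissible, then $\beta\le A^{9/4}$ and $A/2$ is admissible.
\end{lemma}

\noindent\textbf{Proof:} Admissibility gives
\begin{equation}\label{conc}
\|w(s)\|_{2,\ell}\le A^{17/8}t^{1/4}\qquad(s\le t,\ \ell\le A^{9/4}\sqrt t).
\end{equation}
By \eqref{smooth} and $\|U\|_{K_\infty}\le1$, it follows that $\beta\le2+CA^{17/8}\le A^{9/4}$. So the bound for $H$ is available at all radii $R\ge A^{9/4}\sqrt t$.

Fix $x_0$ and $R$, let $W=\chi w$, and consider times $0<t\le T:=A^{-9/2}R^2$. Then $n=\|w\|_{2,R}\le A\sqrt R$. Note that $L\ge2A^4$. By Lemma \ref{split},
\begin{equation}\label{Sb}
\|V\otimes w+H\|_{2,R}\le2D\sqrt{R/t},\qquad\|S\|_{2,R}+\|w\otimes U\|_{2,R}\le CA\sqrt{R/t}.
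\end{equation}

\emph{Step 1: low frequencies.} Let $\ell=\lambda\sqrt t$ with $1\le\lambda\le A^{9/4}$. We have
\[
w=w_0-\I(w\otimes U+S)-\I(w\otimes w).
\]
Apply $e^{\ell^2\Delta}$. For the second term use \eqref{Sb} and $\|\Gamma_{\ell^2+t-s}\|_1\le C/\ell$. For the third use \eqref{low} and \eqref{conc}. Together with \eqref{fs}, this gives
\begin{equation}\label{lowW}
\|e^{\ell^2\Delta}W\|_2\le C\sqrt R\,\big(D+A\lambda^{-1}+A^{25/8}\lambda^{-5/2}+A\lambda\sqrt t/R\big).
\end{equation}
For $\lambda=A^{9/10}$ the right side is at most $CA^{7/8}\sqrt R$. So, by \eqref{fs},
\begin{equation}\label{poinc}
\|W\|_2^2\le2A^{9/5}\,t\,\|\nabla W\|_2^2+CA^{7/4}R .
\end{equation}

\emph{Step 2: the input from the data.} Take $\lambda=A^2$. Write $g=e^{\ell^2\Delta}g_\ell$ and move the heat operator onto $W$ by means of \eqref{comm}. By \eqref{lowW},
\begin{align*}
\Big|\int\chi g\cdot W\Big|&\le C\|g_\ell\|_{2,R}\big(\|e^{\ell^2\Delta}W\|_2+\ell n/R\big)\\
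&\le CD^2R/t+CDA^3t^{-1/2}.
\end{align*}

\emph{Step 3: the commutator.} We have
\[
\int_{|z|\le A^2}|z|\,\kappa(z)\,dz\le C\Lambda^2,\qquad\int_{|z|>A^2}\kappa(z)\,dz\le C/A .
\]
By \eqref{vinf} and \eqref{incr},
\[
\|\chi\E w\|_2\le C\epsilon\Lambda^3\big(\|\nabla W\|_2+AR^{-1/2}\big)+C\epsilon\Lambda\sqrt{R/t}.
\]
Here $\epsilon\Lambda^3=\Lambda^{-1}$ and $AR^{-1/2}\le\sqrt{R/t}$. With \eqref{Sb} we get
\[
\|\chi S\|_2^2\le C\Lambda^{-2}\|\nabla W\|_2^2+CD^2R/t .
\]

\emph{Step 4: the energy inequality.} Put $y=\|W\|_2^2$. Since $\Lambda$ is large, Lemma \ref{energy}, \eqref{Sb} and Steps 2 and 3 give
\[
y'+\tfrac12\|\nabla W\|_2^2\le CD^2R/t+h(t),\qquad h(t)=C\big(A^6/R+DA^3t^{-1/2}\big).
\]
Here $\int_0^Th\,dt\le C(A^{3/2}+DA^{3/4})R\le CA^{3/2}R$. Let $\theta=\frac14A^{-9/5}$. By \eqref{poinc},
\[
y'+\frac\theta t\,y\le\frac\theta t\,CD^2A^{9/5}R+h .
\]
Multiply by $t^\theta$ and integrate. Since $y$ is bounded, $t^\theta y\to0$ as $t\to0$. We obtain
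\[
y(t)\le CD^2A^{9/5}R\qquad(0<t\le T).
\]
Since $x_0$ and $R$ are arbitrary and $D\le A^{1/20}$, this means that $[w(t)]_{2,A^{9/4}\sqrt t}\le CA^{19/20}$. By \eqref{scale},
\[
[w(t)]_{2,(A/2)^{9/4}\sqrt t}\le CA^{19/20}\le A/2 ,
\]
because $A$ is large. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{apriori}:} The number $\alpha^{C_1}$ is admissible. Applying Lemma \ref{halve} finitely many times, we find an admissible $A\in[D^{20},2D^{20}]$, and then $\beta\le A^{9/4}$. By \eqref{scale},
\[
\alpha\le\|w\|_{K_2}+\|U\|_{K_q}\le A^{17/8}+\beta^{1/q}D\le\big((1+M)\log\alpha\big)^C .
\]
For large $\alpha$ we have $(\log\alpha)^C\le\sqrt\alpha$, so $\alpha\le(1+M)^{2C}$. This proves the estimate.

For existence, put
\[
u_0^k=\int_{1/k}^k\Gamma_\sigma*\big(1_{B_k(0)}Z(\sigma)\big)\,d\sigma .
\]
These fields are divergence free and lie in $L^2\cap L^\infty$. By \eqref{Z} they are bounded in $\B_q$ and converge to $u_0$ in distributions. Let $u^k$ be a suitable Leray-Hopf solution with data $u_0^k$ \cite{CKN,LR1}. It satisfies the integral equation, has bounded energy, and is bounded on an initial time interval. Hence $u^k\in K_2$ and $u^k\in\N(u_0^k)$. The estimate just proved and Lemma \ref{compact} produce an element of $\N(u_0)$. \qed

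\medskip
\noindent\textbf{Remarks:} Planar data in $\dot B^{-1+2/q}_{q,\infty}(\R^2)$, and in particular in $L^{2,\infty}(\R^2)$, belong to $\B_q$. For these we may cut off $Z$ in the horizontal variables only. The corresponding planar finite energy solutions lie in $K_2$, and their limit is planar. Its singular set is a union of vertical lines, so it is empty by the partial regularity theorem of \cite{CKN}. Thus all such data, of any size, have a global planar solution without singular points. For self-similar and discretely self-similar data, see \cite{AGKR,GLX1,GLX2}.

\section{Mild solutions}
We now compare $\N(u_0)$ with the classical solution, for data that satisfy
\begin{equation}\label{van}
\lim_{t\to0}\sqrt t\,\|e^{t\Delta}u_0\|_\infty=0 .
\end{equation}
This holds in $L^3$, and in the Besov and Besov-Morrey spaces with finite last index. By a \emph{mild solution} on $(0,T)$ we mean a solution of $u=e^{t\Delta}u_0-\I(u\otimes u)$ which is bounded on $\R^3\times[t_1,t_2]$ for $0<t_1<t_2<T$, belongs to $K_q$ for small times, and satisfies $\sqrt t\,\|u(t)\|_\infty\to0$ as $t\to0$. Kato's solution \cite{Kato} with data in $L^3$ is of this kind.

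\begin{lemma}\label{mild}
Let $u_0\in\B_q$ satisfy \eqref{van}. There is a unique maximal mild solution, defined on an interval $(0,T_{\max}(u_0))$, and every $u\in\N(u_0)$ agrees with it there. If $T_{\max}(u_0)<\infty$, then no $u\in\N(u_0)$ lies in $K_\infty$.
\end{lemma}

\noindent\textbf{Proof:} Let $u\in\N(u_0)$. We claim that $\sqrt t\,\|u(t)\|_\infty\to0$. If not, there are $c>0$ and points $(x_k,t_k)$, $t_k\to0$, such that the rescaled solutions $u^k(x,t)=\sqrt{t_k}\,u(x_k+\sqrt{t_k}\,x,t_kt)$ have $\esup|u^k|\ge c$ on every neighborhood of $(0,1)$. By \eqref{van} their data tend to $0$ in distributions. By Lemmas \ref{compact} and \ref{zero}, a subsequence tends to $0$ uniformly near $(0,1)$, which is a contradiction. Since $(K_2+K_q)\cap K_\infty\subset K_q$, the field $u$ is a mild solution on a short interval.

Let $\tilde u$ be any mild solution on $(0,T)$. By \eqref{holder} and \eqref{duh}, with norms taken over $(0,t_0)$,
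\[
\|u-\tilde u\|_{K_q}\le C(\|u\|_{K_\infty}+\|\tilde u\|_{K_\infty})\|u-\tilde u\|_{K_q}.
\]
So $u=\tilde u$ on $(0,t_0)$ for small $t_0$. For $T'<T$, apply Lemma \ref{energy} on $(t_0/2,T')$ with $U=\tilde u$, $F=\tilde u\otimes\tilde u$, $g=0$ and $R=1$. Then $S=\tilde u\otimes w$ and $n$ is bounded, so $n(t)^2\le C\int_{t_0/2}^tn^2\,ds$, with $C$ depending on $u$, $\tilde u$, $t_0$ and $T'$. Hence $u=\tilde u$ on $(0,T)$. The last assertion holds because a solution that stays bounded up to a finite time can be continued by the local theory in $L^\infty$. \qed

\section{The main theorem}
Let $X$ be a critical space that is continuously embedded in $\B_q$. Call $u_0\in X$ a \emph{blow-up datum} if some $u\in\N(u_0)$ has a singular point. Define
\begin{align*}
\rho_{\max}&=\inf\{\|u_0\|_X:\ u_0\text{ is a blow-up datum}\},\\
\mathcal M&=\{u_0:\ u_0\text{ is a blow-up datum and }\|u_0\|_X=\rho_{\max}\},
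\end{align*}
with $\inf\emptyset=\infty$.

\begin{theorem}\label{main}
We have $\rho_{\max}>0$, and the following hold.

\smallskip\noindent
i) If $\rho_{\max}<\infty$, then $\mathcal M$ is nonempty and compact modulo translations and scalings. More precisely, for any blow-up data $u_0^k$ with $\|u_0^k\|_X\to\rho_{\max}$ there are $x_k$ and $\lambda_k>0$ such that a subsequence of $\lambda_ku_0^k(x_k+\lambda_kx)$ converges in distributions to an element of $\mathcal M$. If $X$ is uniformly convex, the convergence holds in the norm of $X$.

\smallskip\noindent
ii) For each $\rho<\rho_{\max}$ and $l\ge0$ there is $F_l(\rho)<\infty$ such that
\[
t^{(l+1)/2}\|\nabla^lu(t)\|_\infty\le F_l(\rho)\qquad(t>0)
\]
for all $u\in\N(u_0)$ with $\|u_0\|_X\le\rho$.
\end{theorem}

\noindent\textbf{Proof:} Fix $l\ge0$. Consider $u^k\in\N(u_0^k)$ with
\begin{equation}\label{seq}
\limsup_k\|u_0^k\|_X\le\rho<\infty,\qquad\esup_{x,t}\,t^{(l+1)/2}|\nabla^lu^k|>k ,
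\end{equation}
where the supremum may be infinite. After a translation and a scaling of each $u^k$, we have $\esup|\nabla^lu^k|\ge k$ on every neighborhood of $(0,1)$. The data are bounded in $\B_q$, so a subsequence converges in distributions to some $u_0$. Since the balls of $X$ are closed under such limits, $\|u_0\|_X\le\rho$.

By Theorem \ref{apriori}, the $u^k$ are bounded in $K_2+K_q$. By Lemma \ref{compact}, a further subsequence converges to some $u\in\N(u_0)$. If $(0,1)$ were a regular point of $u$, the same lemma would bound $\nabla^lu^k$ near it, uniformly for large $k$. So $u_0$ is a blow-up datum, and
\[
\rho_{\max}\le\|u_0\|_X\le\rho .
\]

If ii) failed, we would have a sequence \eqref{seq} with $\rho<\rho_{\max}$, which is impossible.

Suppose that $\rho_{\max}<\infty$. Any minimizing sequence of blow-up data gives a sequence \eqref{seq} with $l=0$ and $\rho=\rho_{\max}$. Its limit $u_0$ therefore lies in $\mathcal M$. By Lemma \ref{zero}, $u_0\ne0$, so $\rho_{\max}>0$. If $X$ is uniformly convex, then it is reflexive, so the rescaled data converge to $u_0$ weakly in $X$. Their norms converge to $\|u_0\|_X$, so they converge strongly. \qed

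\medskip
When all data have mild solutions, the theorem can be stated without reference to weak solutions. The case $X=L^3$ of the following corollary is the theorem of \cite{JS}.

\begin{corollary}\label{cor}
Suppose in addition that every $u_0\in X$ satisfies \eqref{van}. Then $\rho_{\max}$ is the infimum of $\|u_0\|_X$ over all $u_0$ with $T_{\max}(u_0)<\infty$. Theorem \ref{main} remains true if blow-up data are defined by the condition $T_{\max}(u_0)<\infty$.
\end{corollary}

\noindent\textbf{Proof:} By Lemma \ref{mild}, a blow-up datum has $T_{\max}<\infty$. Conversely, if $T_{\max}(u_0)<\infty$, then the elements of $\N(u_0)$ are not in $K_\infty$, so $\|u_0\|_X\ge\rho_{\max}$ by Theorem \ref{main} ii). The two thresholds therefore agree. A minimizing sequence with $T_{\max}<\infty$ again gives a sequence \eqref{seq} with $l=0$, so the proof above applies to it. \qed

\begin{thebibliography}{99}
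\bibitem{AB} D. Albritton, T. Barker, \emph{Global weak Besov solutions of the Navier-Stokes equations and applications}, Arch. Ration. Mech. Anal. 232 (2019); arXiv:1802.03164.
\bibitem{AGKR} D. Albritton, J. Guillod, M. Korobkov, X. Ren, \emph{Forward self-similar solutions to the 2D Navier-Stokes equations}, arXiv:2601.03161.
\bibitem{BSS} T. Barker, G. Seregin, V. \v Sver\'ak, \emph{On stability of weak Navier-Stokes solutions with large $L^{3,\infty}$ initial data}, Comm. Partial Differential Equations 43 (2018).
\bibitem{BGH} J. Bedrossian, P. Germain, B. Harrop-Griffiths, \emph{Vortex filament solutions of the Navier-Stokes equations}, arXiv:1809.04109.
\bibitem{BT} Z. Bradshaw, T.-P. Tsai, \emph{Global existence, regularity, and uniqueness of infinite energy solutions to the Navier-Stokes equations}, arXiv:1907.00256.
\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier-Stokes equations}, Comm. Pure Appl. Math. 35 (1982).
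\bibitem{Cal} C. P. Calder\'on, \emph{Existence of weak solutions for the Navier-Stokes equations with initial data in $L^p$}, Trans. Amer. Math. Soc. 318 (1990).
\bibitem{CH} A. Cheskidov, H. Hou, \emph{Global existence of smooth solutions to the Navier-Stokes equations for initial data with infinite energy}, arXiv:2610.18797.
\bibitem{DL} R. J. DiPerna, P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989).
\bibitem{FS} H. Feng, V. \v Sver\'ak, \emph{On the Cauchy problem for axi-symmetric vortex rings}, Arch. Ration. Mech. Anal. 215 (2015).
\bibitem{GKP1} I. Gallagher, G. S. Koch, F. Planchon, \emph{A profile decomposition approach to the $L^\infty_t(L^3_x)$ Navier-Stokes regularity criterion}, Math. Ann. 355 (2013).
\bibitem{GKP2} I. Gallagher, G. S. Koch, F. Planchon, \emph{Blow-up of critical Besov norms at a potential Navier-Stokes singularity}, Comm. Math. Phys. 343 (2016).
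\bibitem{GH} F. Gancedo, A. Hidalgo-Torn\'e, \emph{On the Cauchy problem for 3D Navier-Stokes helical vortex filament}, arXiv:2311.15413.
\bibitem{GM} Y. Giga, T. Miyakawa, \emph{Navier-Stokes flow in $\R^3$ with measures as initial vorticity and Morrey spaces}, Comm. Partial Differential Equations 14 (1989).
\bibitem{GLX1} C. Gui, H. Liu, C. Xie, \emph{On the forward self-similar solutions to the two-dimensional Navier-Stokes equations}, arXiv:2601.03833.
\bibitem{GLX2} C. Gui, H. Liu, C. Xie, \emph{Large forward discretely self-similar solutions to the two-dimensional Navier-Stokes equations with rough data}, arXiv:2609.28157.
\bibitem{JS} H. Jia, V. \v Sver\'ak, \emph{Minimal $L^3$-initial data for potential Navier-Stokes singularities}, SIAM J. Math. Anal. 45 (2013); arXiv:1201.1592.
\bibitem{Kato} T. Kato, \emph{Strong $L^p$-solutions of the Navier-Stokes equation in $\R^m$, with applications to weak solutions}, Math. Z. 187 (1984).
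\bibitem{KT} H. Koch, D. Tataru, \emph{Well-posedness for the Navier-Stokes equations}, Adv. Math. 157 (2001).
\bibitem{KY} H. Kozono, M. Yamazaki, \emph{Semilinear heat equations and the Navier-Stokes equation with distributions in new function spaces as initial data}, Comm. Partial Differential Equations 19 (1994).
\bibitem{LeiRen} Z. Lei, X. Ren, \emph{A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing}, arXiv:2611.41379.
\bibitem{LR1} P. G. Lemari\'e-Rieusset, \emph{Recent developments in the Navier-Stokes problem}, Chapman \& Hall/CRC, 2002.
\bibitem{LR2} P. G. Lemari\'e-Rieusset, \emph{The Navier-Stokes equations in the critical Morrey-Campanato space}, Rev. Mat. Iberoam. 23 (2007).
\bibitem{Lin} F.-H. Lin, \emph{A new proof of the Caffarelli-Kohn-Nirenberg theorem}, Comm. Pure Appl. Math. 51 (1998).
\bibitem{OA} OpenAI, \emph{Finite time blowup for Navier-Stokes}, manuscript, 2026.
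\bibitem{Pal} S. Palasek, \emph{Arbitrary norm growth in the 3D Navier-Stokes equations}, arXiv:2509.18595.
\bibitem{RS} W. Rusin, V. \v Sver\'ak, \emph{Minimal initial data for potential Navier-Stokes singularities}, J. Funct. Anal. 260 (2011); arXiv:0911.0500.
\bibitem{Sch} M. E. Schonbek, \emph{$L^2$ decay for weak solutions of the Navier-Stokes equations}, Arch. Rational Mech. Anal. 88 (1985).
\end{thebibliography}
\end{document}
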